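\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{The Exact Space-Time Trade-off in Dynamical Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

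\begin{document}

\begin{abstract}
We study the stable recovery of a function $f$ with spectrum in a bounded measurable set $\Omega\subset\R^d$ from the samples $\{A^tf(x):x\in\Lambda,\ t\in T\}$, where $A$ is a convolution operator. For every finite set of times $T$ we determine the critical density of the sensor set $\Lambda$. For $T=\{0,\dots,m-1\}$ it is the larger of $|\Omega|/m$ and the measure of the largest level set of the symbol of $A$. In particular, for the heat flow in any dimension, $m$ snapshots divide the required density by exactly $m$. This follows from a description of the whole region of achievable densities for arbitrary matrix-valued channels. We also determine the price of the trade-off. Under mild regularity assumptions, the best condition number over all schemes with density $|\Omega|/m$ and times in $[0,L]$ is $\exp\big(2m\log\frac{4m}{eL}+2m\Gamma+o(m)\big)$, where $\Gamma$ is the maximum of an explicit logarithmic potential, and $m+o(m)$ snapshots suffice to achieve it.
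\end{abstract}

\maketitle

\section{Introduction}

In a classical paper, Landau \cite{Lan67} identified the number of samples per unit volume that a bandlimited function requires. Let $\Omega\subset\R^d$ be a bounded measurable set of positive measure, and let $PW_\Omega$ be the space of functions in $L^2(\R^d)$ whose Fourier transform vanishes outside $\Omega$. Landau's theorem says that the frame inequalities
\begin{equation}\label{static}
c\|f\|^2\le\sum_{x\in\Lambda}|f(x)|^2\le C\|f\|^2,\quad f\in PW_\Omega,
\end{equation}
can hold only if the lower Beurling density $D^-(\Lambda)$ is at least $|\Omega|$. Sets of density arbitrarily close to $|\Omega|$ are now known to satisfy \eqref{static} \cite{MM10,NOU13,AAC15,BvV24}, although the value $|\Omega|$ itself is not always attained \cite{EvV25}.

Fewer locations may suffice if several quantities are measured at each of them. Papoulis \cite{Pap77} showed that, when $\Omega$ is an interval, $m$ filtered copies of $f$ can be sampled on a common lattice of density $|\Omega|/m$, provided that a certain $m\times m$ matrix function built from the filters has a bounded inverse. This proviso fails in some of the most natural cases. The present paper identifies what takes the place of Landau's bound in general.

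\subsection{Dynamical sampling and frames induced by the powers of a convolution operator}

\subsubsection{The space-time trade-off}
Suppose that $f$ is the initial state of a known evolution, such as a diffusion, and that sensors at fixed positions record the state at several times. An additional reading is usually much cheaper than an additional sensor. Dynamical sampling, which originated in \cite{LV09,ADK13}, asks to what extent the first can replace the second; see \cite{ACKM26} for a survey.

\subsubsection{Formulation in terms of frames}
Let $a\in L^\infty(\Omega)$ and define the normal operator $A$ on $PW_\Omega$ by $\widehat{Af}=a\hat f$. Whenever non-integer times occur, we assume that $a=e^b$ for a given bounded measurable function $b$, and $A^t$ is the operator with symbol $a^t=e^{tb}$. If $k_x\in PW_\Omega$ represents evaluation at $x$, then $A^tf(x)=\langle f,(A^t)^*k_x\rangle$. Hence $f$ can be stably recovered from the readings of sensors $\Lambda\subset\R^d$ at a finite set of times $T$ exactly when
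\begin{equation}\label{system}
\{(A^t)^*k_x:x\in\Lambda,\ t\in T\}
\end{equation}
is a frame for $PW_\Omega$. For $T=[0,L]$ the sum over $t$ becomes an integral, and one obtains the semi-continuous frames of \cite{AHP19}. There are two basic questions. Given $m$ snapshots, how small can the density of $\Lambda$ be? Given a small density, how well conditioned can the frame be?

\subsection{Recent results on space-time sampling}
Frames of iterates of a normal operator were studied in \cite{ACMT17}, and continuous time was treated by Aldroubi, Huang and Petrosyan, who proved the following.

\begin{theorem}[{\cite[Theorem 5.4]{AHP19}}]\label{AHP}
Let $A$ be an invertible bounded normal operator on a Hilbert space and let $\G$ be a Bessel system. The family $\{A^tg\}_{g\in\G,\,t\in[0,L]}$ is a semi-continuous frame exactly when $\{A^tg\}_{g\in\G,\,t\in T}$ is a frame for some finite set $T\subset[0,L)$ containing $0$.
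\end{theorem}

Theorem \ref{AHP} does not relate the number of times to the number of sensors. Such relations have been found for particular models. Lu and Vetterli \cite{LV09} observed that lattices below the Nyquist rate are unstable for the heat flow on the line, and they used periodic nonuniform sets instead. For a class of even symbols on $\ell^2(\Z)$, Aldroubi, Davis and Krishtal \cite{ADK13,ADK15} restored stability with $m$ snapshots by adding a sparse set to $m\Z$. In continuous time, Ulanovskii and Zlotnikov \cite{UZ21} characterized the stable sets on the line for a class of even kernels, and Zlotnikov \cite{Zlo22} treated Gaussian kernels in the plane.

The conditioning was studied by Aldroubi, Gr\"ochenig, Huang, Jaming, Krishtal and Romero \cite{AGHJKR21}. For diffusions on the line with a fixed bandwidth, they showed that the condition number of an arbitrary sparse set is at least a constant times $1/D^-(\Lambda)$. For lattices they estimated the frame bounds away from a set of blind frequencies.

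For general channels, necessary density conditions were obtained in \cite{GR96,VB04}. Sufficiency is a different matter. The sparsification theorems that produce frames near the critical density \cite{NOU13,BvV24,BvV25} select individual vectors, so they do not make the $m$ retained readings come from the same sensor. Example \ref{exlattice} below shows that this difficulty is real.

\subsection{Contributions and organization}
Section \ref{secprelim} collects notation and two tools. Section \ref{secdensity} answers the first question for every dimension, every bounded spectrum, every symbol and every finite set of times (Theorem \ref{thmsnap}). For $T=\{0,\dots,m-1\}$ the critical density is
\[
\max\Big\{\frac{|\Omega|}{m},\ \sup_{z\in\CC}|\{\xi\in\Omega:a(\xi)=z\}|\Big\}.
\]
Thus the trade-off is lossless until the density reaches the measure of the largest level set of $a$, and there it stops. To our knowledge this is new even for the heat flow in the plane with $\Omega$ a disc. We deduce it from Theorem \ref{thmregion}, which describes all achievable densities for vector-valued signals and several types of sensors. For H\"older continuous channels, almost every periodic array above the critical density works once the period is large (Theorem \ref{thmperiodic}).

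The key step is a finite dimensional statement, Lemma \ref{lemgeneric}. Its proof adapts the stationarity argument from the theory of secant varieties, due to \AA dlandsvik \cite{Adl88} and Nenashev \cite{Nen17} and developed by Blomenhofer and Casarotti \cite{BC23,BC25}. A small set of frequencies remains, and we treat it with sparse additional sensors, in the spirit of \cite{ADK13,ADK15}.

Section \ref{seccond} answers the second question. Under mild regularity assumptions, the logarithm of the best condition number at density $|\Omega|/m$, with times in $[0,L]$, is
\[
2m\Big(\log\frac{4m}{eL}+\sup_{z\in\CC}\frac1{|\Omega|}\int_\Omega\log\frac1{|b(\xi)-z|}\,d\xi\Big)+o(m)
\]
(Theorem \ref{thmcond}). The lower bound holds for all sensor sets and all choices of times. It is achieved by semi-continuous frames, and also with $m+o(m)$ snapshots. To this order, therefore, reducing the total number of samples to Landau's rate costs no further stability.

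\section{Notation and preliminaries}\label{secprelim}

\subsection{Sensor sets}
We use the Fourier transform $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector, the Hilbert--Schmidt norm of a matrix, and the Lebesgue measure of a set. Cubes have sides parallel to the axes. For a matrix function $\Phi$, we write $\Phi f$ for the function with Fourier transform $\Phi\hat f$. For a set $E\subset\R^d$, we write $f_E$ for the function with Fourier transform $\one_E\hat f$.

\begin{definition}
A set $\Lambda\subset\R^d$ is a \emph{sensor set} if
\[
\rel(\Lambda)=\sup_{y\in\R^d}\#\big(\Lambda\cap(y+[0,1)^d)\big)<\infty .
\]
Its densities $D^-(\Lambda)$ and $D^+(\Lambda)$ are the lower and upper limits of $\#(\Lambda\cap Q)/|Q|$ over all cubes $Q$, as $|Q|\to\infty$. If both equal $D$, then $\Lambda$ has \emph{uniform density} $D$.
\end{definition}

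Let $F\in L^2(\R^d;\CC^k)$ have spectrum in a bounded set $\Omega$. The Plancherel--P\'olya inequality states that
\begin{equation}\label{PP}
\sum_{x\in\Lambda}|F(x)|^2\le C_\Omega\rel(\Lambda)\|F\|^2 .
\end{equation}
Upper frame bounds are therefore automatic for sensor sets. If $G$ is a real $d\times d$ matrix with $\det G>0$ and $y\in\R^d$, Parseval's identity gives
\begin{equation}\label{fiber}
\sum_{x\in y+G^{-\top}\Z^d}|F(x)|^2=\det G\int_{G[0,1)^d}\Big|\sum_{j\in\Z^d}e^{2\pi iy\cdot Gj}\hat F(\xi+Gj)\Big|^2d\xi .
\end{equation}

Two sensor sets will be combined as follows. Suppose that $q_0,q_1$ are nonnegative quadratic forms such that, for all $f$,
\[
q_0(f)\ge c_0\|f-f_E\|^2,\qquad q_1(f_E)\ge c_1\|f_E\|^2,\qquad q_1(f)\le C_1\|f\|^2 .
\]
Then $c_1\|f_E\|^2\le2q_1(f)+2C_1\|f-f_E\|^2$, and so
\begin{equation}\label{glue}
\|f\|^2\le\frac2{c_1}\,q_1(f)+\Big(1+\frac{2C_1}{c_1}\Big)\frac{q_0(f)}{c_0}.
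\end{equation}

\subsection{Localization}
The first tool is a form of Landau's concentration argument \cite{Lan67}.

\begin{lemma}\label{lemlocal}
Let $\Pi(\xi)$ be a measurable family of orthogonal projections on $\CC^n$ that vanishes outside a bounded set, and put $v=\int\rank\Pi(\xi)\,d\xi$. Let $\Phi$ be a bounded measurable matrix function, $\Lambda$ a sensor set, and $\ve>0$. For every sufficiently large cube $Q$ there is a finite dimensional space $X$ of functions with $\Pi f=f$ such that $\dim X\ge(v-\ve)|Q|$ and
\[
\sum_{x\in\Lambda\setminus Q}|\Phi f(x)|^2\le\ve\|f\|^2,\quad f\in X.
\]
\end{lemma}

\begin{proof}
The operators $\Pi$ and $\Phi\Pi$ are convolutions with square integrable matrix functions $g$ and $h$, and $\int|g|^2=v$. Let $S=\Pi\one_Q\Pi$, where $\one_Q$ acts by multiplication in space. Then $0\le S\le I$ and $\tr S=v|Q|$. By dominated convergence,
\[
\tr(S-S^2)=\int|g(u)|^2\,|Q\setminus(Q-u)|\,du=o(|Q|).
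\]
Since $\one_{[1/2,1]}(s)\ge s-2(s-s^2)$ on $[0,1]$, the spectral subspace $X_0$ of $S$ for $[1/2,1]$ has dimension at least $v|Q|-o(|Q|)$.

Let $Of=(\Phi\Pi f(x))_{x\in\Lambda\setminus Q}$. Then
\[
\tfrac12\|O|_{X_0}\|_{HS}^2\le\tr(OSO^*)=\int|h(u)|^2\,\#\big((\Lambda\setminus Q)\cap(Q+u)\big)\,du .
\]
The cardinality is $O(|Q|)$ uniformly in $u$, and it is $o(|Q|)$ for each fixed $u$, uniformly in the position of $Q$. So the integral is $o(|Q|)$, and only $o(|Q|)$ singular values of $O|_{X_0}$ exceed $\sqrt\ve$. Remove the corresponding singular vectors from $X_0$ to obtain $X$.
\end{proof}

\subsection{Sparse sampling sets for small spectra}
The second tool is due to Nitzan, Olevskii and Ulanovskii \cite{NOU16} on the line, and it rests on the solution of the Kadison--Singer problem \cite{MSS15}. We quote it in $\R^d$.

\begin{theorem}[{\cite[Theorem 1.2]{BvV24}}]\label{thmBvV}
There are constants $c,C>0$ such that every compact set $K\subset\R^d$ of positive measure admits a set $\Lambda\subset\R^d$ with
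\[
c|K|\,\|f\|^2\le\sum_{x\in\Lambda}|f(x)|^2\le C|K|\,\|f\|^2,\quad f\in PW_K.
\]
\end{theorem}

A weak limit, as in \cite{NOU16}, gives the version that we need.

\begin{lemma}\label{lemsparse}
There is a constant $C_d$ with the following property. If $\delta>0$ and $E\subset\R^d$ is bounded and measurable with $|E|\le\delta$, then there is a set $\Lambda$ that has at most $C_d$ points in each cube of volume $1/\delta$ and satisfies
\[
\sum_{x\in\Lambda}|f(x)|^2\ge C_d^{-1}\delta\|f\|^2,\quad f\in PW_E.
\]
\end{lemma}

\begin{proof}
Take a closed cube $K_0$ of volume $\delta$ and a bounded open set $U\supset E\cup K_0$ with $|U|\le3\delta$. Exhaust $U$ by compact sets $K_j\supset K_0$, and let $\Lambda_j$ be given by Theorem \ref{thmBvV} for $K_j$. The function with Fourier transform $e^{-2\pi iy\cdot\xi}\one_{K_0}(\xi)$ has squared norm $\delta$, and its modulus is at least $(2/\pi)^d\delta$ on the cube of volume $1/\delta$ centered at $y$. By the upper bound, $\Lambda_j$ has at most $C'=3C(\pi/2)^{2d}$ points in each such cube.

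Along a subsequence, the counting measures of $\Lambda_j$ converge vaguely to a measure $\sum_{x\in\Lambda}n_x\delta_x$ with integers $1\le n_x\le C'$. The set $\Lambda$ has at most $2^dC'$ points in each cube of volume $1/\delta$. If $\hat f\in C_c^\infty(U)$, then $f$ decays rapidly and belongs to $PW_{K_j}$ for large $j$. Passing to the limit gives $C'\sum_{x\in\Lambda}|f(x)|^2\ge c\delta\|f\|^2$. By \eqref{PP} and density, this extends to all of $PW_U$.
\end{proof}

\section{Critical density}\label{secdensity}

In this section we determine how few sensors allow stable recovery. The proofs are given in Subsection \ref{proofsdensity}.

\begin{theorem}[The space-time trade-off]\label{thmsnap}
Let $T=\{t_1,\dots,t_m\}\subset[0,\infty)$ have $m$ elements, and suppose that $0\in T$ or that $A$ is invertible. Put
\[
D_T=\sup_{W}\frac{\big|\{\xi\in\Omega:(a(\xi)^{t_1},\dots,a(\xi)^{t_m})\in W\}\big|}{\dim W},
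\]
where $W$ runs over the nonzero subspaces of $\CC^m$. If $\Lambda$ is a sensor set for which \eqref{system} is a frame, then $D^-(\Lambda)\ge D_T$. Conversely, for every $D>D_T$ there is a sensor set of uniform density $D$ for which \eqref{system} is a frame. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $T=\{0,\dots,m-1\}$, or if $a=e^b$ with $b$ real, then
\[
D_T=\max\Big\{\frac{|\Omega|}m,\ \sup_{z\in\CC}|\{\xi\in\Omega:a(\xi)=z\}|\Big\}.
\]
\item If $a=e^b$ and every level set of $b$ is null, then $D_T=|\Omega|/m$.
\end{enumerate}
\end{theorem}

Part (ii) covers the heat, fractional heat and Schr\"odinger flows, at any $m$ distinct times.

Theorem \ref{thmsnap} is a case of a result on general channels. Let $\Omega_1,\dots,\Omega_n\subset\R^d$ be bounded measurable sets, and put
\[
\HH=PW_{\Omega_1}\oplus\dots\oplus PW_{\Omega_n},\qquad H(\xi)=\operatorname{span}\{e_r:\xi\in\Omega_r\}\subset\CC^n .
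\]
There are $P$ types of sensors. A sensor of type $p$ at $x$ records the vector $\Phi_pf(x)\in\CC^{m_p}$, where $\Phi_p$ is a bounded measurable $m_p\times n$ matrix function. Only the values of $\Phi_p$ on $\bigcup_r\Omega_r$ matter. A family of sensor sets $(\Lambda_1,\dots,\Lambda_P)$ is \emph{stable} if, for some $c>0$,
\begin{equation}\label{stable}
\sum_{p=1}^P\sum_{x\in\Lambda_p}|\Phi_pf(x)|^2\ge c\|f\|^2,\quad f\in\HH.
\end{equation}
By \eqref{PP}, no stable family exists unless, for some $c'>0$,
\begin{equation}\label{inj}
\sum_{p=1}^P|\Phi_p(\xi)v|^2\ge c'|v|^2\quad\text{for a.e. }\xi\text{ and all }v\in H(\xi).
\end{equation}
For a tuple $W=(W_1,\dots,W_P)$ of subspaces $W_p\subset\CC^{m_p}$, define
\[
H_W(\xi)=\{v\in H(\xi):\Phi_p(\xi)v\in W_p\text{ for all }p\}.
\]
On signals whose Fourier transform takes values in $H_W(\xi)$, a sensor of type $p$ gives at most $\dim W_p$ independent readings. This suggests the following conditions on the densities $D_1,\dots,D_P$:
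\begin{equation}\label{region}
\int_{\R^d}\dim H_W(\xi)\,d\xi\le\sum_{p=1}^PD_p\dim W_p\quad\text{for every }W.
\end{equation}
The main result of this section says that there is no other obstruction.

\begin{theorem}[The region of achievable densities]\label{thmregion}
Assume \eqref{inj}.
\begin{enumerate}[label=(\roman*)]
\item If a stable family has uniform densities $D_1,\dots,D_P$, then \eqref{region} holds. If $P=1$, then \eqref{region} holds with $D_1=D^-(\Lambda_1)$ for every stable $\Lambda_1$.
\item If $D_1,\dots,D_P\ge0$ satisfy \eqref{region} and $\ve>0$, then there is a stable family with uniform densities $D_1+\ve,\dots,D_P+\ve$.
\end{enumerate}
\end{theorem}

When all $m_p$ equal $1$, the inequalities \eqref{region} reduce to the necessary conditions of Venkataramani and Bresler \cite{VB04} for multiple-input multiple-output sampling. Those conditions are therefore sharp for bounded spectra. For regular data, the sensors can be placed periodically and at random.

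\begin{theorem}\label{thmperiodic}
Suppose that the sets $\Omega_r$ are compact, that the functions $\Phi_p$ are H\"older continuous, and that the inequality in \eqref{inj} holds for every $\xi$. Let $D_1,\dots,D_P\ge0$ satisfy \eqref{region}, and let $\ve>0$. For every sufficiently large integer $N$, and with $l_p=\lfloor(D_p+\ve)N^d\rfloor$, the family
\begin{equation}\label{periodic}
\Lambda_p=\{y_{p,1},\dots,y_{p,l_p}\}+N\Z^d,\quad p=1,\dots,P,
\end{equation}
is stable for almost every choice of the points $y_{p,i}\in\R^d$.
\end{theorem}

The first example shows that it is essential to let the positions vary continuously.

\begin{example}\label{exlattice}
Let $\Omega=[0,1]$, $Af(x)=f(x+1)$ and $T=\{0,1,3\}$. Then $D_T=1/3$ by Theorem \ref{thmsnap}(ii). Suppose, however, that $\Lambda\subset\Z$. Since $\{k_x\}_{x\in\Z}$ is an orthonormal basis, the translates $x+T$, $x\in\Lambda$, must cover $\Z$. The point $x+2$ is then covered by the translate starting at $x-1$, $x+1$ or $x+2$, and each of these meets $x+T$. Share each integer equally among the translates containing it. Every translate receives at most $5/2$, so $D^-(\Lambda)\ge2/5$.
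\end{example}

\begin{example}[Moving sensors]
Let $a=e^b$, and let all sensors move with velocity $v\in\R^d$. The readings $A^tf(x+tv)$ correspond to replacing $b$ by $b_v(\xi)=b(\xi)+2\pi iv\cdot\xi$. For $\xi\ne\xi'$, the set of $v$ with $b_v(\xi)=b_v(\xi')$ is null. By Fubini's theorem, all level sets of $b_v$ are null for almost every $v$. Hence, for almost every velocity, the critical density is $|\Omega|/m$, whatever the function $b$.
\end{example}

\begin{example}[Derivatives]
Let each sensor record all partial derivatives of $f\in PW_\Omega$ of order at most $s$. A nonzero polynomial vanishes only on a null set, so the critical density is $|\Omega|/\binom{s+d}{d}$ for every bounded $\Omega$. For an interval on the line much more precise results are known \cite{GRS20}. An algebraic counterpart is the asymptotic theorem of Alexander and Hirschowitz \cite{AH00}.
\end{example}

For systems, the critical density can depend on the spacing of the times.

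\begin{example}[The wave equation]
Let $u_{tt}=\Delta u$ with initial data in $PW_\Omega\oplus PW_\Omega$, and record $u$ at times $t_1<t_2<t_3$. With $\omega=2\pi|\xi|$, the rows of $\Phi(\xi)$ are $(\cos t_j\omega,\ \omega^{-1}\sin t_j\omega)$. Assume that $(t_2-t_1)\sup_\Omega\omega<\pi$, so that the first two rows form a boundedly invertible matrix. For $\omega\neq0$, a vector $w$ lies in the range of $\Phi(\xi)$ exactly when
\[
w_1\sin((t_3-t_2)\omega)-w_2\sin((t_3-t_1)\omega)+w_3\sin((t_2-t_1)\omega)=0 .
\]
If the times are equally spaced, $w=(1,0,-1)$ satisfies this for all $\xi$. The critical density is then $|\Omega|$, the same as for two snapshots. Otherwise the three sines are linearly independent. Then the left side of \eqref{region} vanishes when $W$ is a line and equals $|\Omega|$ when $W$ is a plane, so the critical density is $2|\Omega|/3$.
\end{example}

\subsection{Proofs for Section \ref{secdensity}}\label{proofsdensity}
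Put $M=m_1+\dots+m_P$. We begin with the finite dimensional problem that arises from \eqref{fiber} for periodic sets.

Fix $N>0$ and a finite set $J\subset\Z^d$. Let $V=\bigoplus_{j\in J}H_j$ be a finite dimensional space, and let $\Phi_{p,j}:H_j\to\CC^{m_p}$ be linear maps. For $y\in\R^d$ and a tuple $W$, define
\[
\RR_p(y)v=\sum_{j\in J}e^{2\pi iy\cdot j/N}\Phi_{p,j}v_j,\qquad V_W=\{v\in V:\Phi_{p,j}v_j\in W_p\text{ for all }p,j\}.
\]
A \emph{configuration} of size $\mathbf l=(l_1,\dots,l_P)$ is a list $\yy=(y_{p,i})$ of $l_p$ positions in $\R^d$ for each type $p$. Its kernel is $K(\yy)=\bigcap_{p,i}\ker\RR_p(y_{p,i})$.

\begin{lemma}\label{lemgeneric}
Let $k_1,\dots,k_P$ be nonnegative integers such that
\begin{equation}\label{finiteregion}
\dim V_W\le\sum_pk_p\dim W_p\quad\text{for every }W.
\end{equation}
If $l_p\ge k_p+M$ for all $p$, then $K(\yy)=\{0\}$ for almost every configuration $\yy$ of size $\mathbf l$.
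\end{lemma}

\begin{proof}
Let $Z_p(\yy)=\RR_p(0)K(\yy)\subset\CC^{m_p}$. This is the set of readings that one more sensor of type $p$, placed at the origin, can produce on $K(\yy)$. Its dimension is the difference of the ranks of two matrices whose entries are real analytic in $\yy$. It is therefore constant for almost every $\yy$ of a given size $\mathbf l$; call this constant $z_p(\mathbf l)$. Adding a sensor shrinks $Z_p$, so $z_p$ is nonincreasing in each coordinate of $\mathbf l$.

\emph{Step 1: the spaces $Z_p$ become independent of the configuration.} Write $\one=(1,\dots,1)$. The numbers $\sum_pz_p(\mathbf k+i\one)$, $0\le i\le M+1$, are nonincreasing and lie in $\{0,\dots,M\}$. Two consecutive ones are equal. Hence there is $i\le M$ such that $\mathbf l=\mathbf k+i\one$ satisfies $z_p(\mathbf l+\one)=z_p(\mathbf l)$ for all $p$. Since additional sensors cannot enlarge the kernel, it suffices to prove the conclusion for this $\mathbf l$. From now on all configurations have this size.

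By monotonicity, adding one sensor of any type leaves $\dim Z_p$ unchanged almost everywhere, and so it leaves $Z_p$ itself unchanged. Now let $\yy'$ be obtained from $\yy$ by replacing one position with a new one. Almost everywhere, both $Z_p(\yy)$ and $Z_p(\yy')$ equal the space associated with the list containing the old and the new position. Replacing the positions one at a time, we get $Z_p(\yy)=Z_p(\yy')$ for almost every pair of configurations $(\yy,\yy')$. By Fubini's theorem, there are subspaces $W_p$ such that $Z_p(\yy)=W_p$ for almost every $\yy$.

\emph{Step 2: the kernel lies in $V_W$.} Let $\rho(y)$ act on $H_j$ as multiplication by $e^{2\pi iy\cdot j/N}$, and let $\yy-y$ be the translated configuration. Then $\RR_p(y)=\RR_p(0)\rho(y)$ and $\rho(y)K(\yy)=K(\yy-y)$. Consequently,
\begin{equation}\label{onto}
\RR_p(y)K(\yy)=Z_p(\yy-y)=W_p\quad\text{for almost every }(y,\yy).
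\end{equation}
For almost every $\yy$ and every $v\in K(\yy)$, the trigonometric polynomial $y\mapsto\RR_p(y)v$ thus takes its values in $W_p$. Its coefficients $\Phi_{p,j}v_j$ then lie in $W_p$. This shows that
\begin{equation}\label{inside}
K(\yy)\subset V_W\quad\text{for almost every }\yy.
\end{equation}

\emph{Step 3: the readings on $V_W$ are independent.} Consider the map
\[
\Psi:V_W\to\bigoplus_{p,i}W_p,\qquad\Psi v=(\RR_p(y_{p,i})v)_{p,i}.
\]
Fix $(p,i)$, and let $\yy'$ be $\yy$ with $y_{p,i}$ replaced by a new variable. By \eqref{inside} and \eqref{onto}, almost everywhere $K(\yy')\subset V_W$ and $\RR_p(y_{p,i})K(\yy')=W_p$. All the other sensors of $\yy$ annihilate $K(\yy')$. So the range of $\Psi$ contains the summand with index $(p,i)$. Hence $\Psi$ is onto for almost every $\yy$. Its kernel is $K(\yy)$ by \eqref{inside}, and therefore
\[
\dim K(\yy)=\dim V_W-\sum_pl_p\dim W_p\le0 .\qedhere
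\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmregion}}]
(i) Fix $W$. Apply Lemma \ref{lemlocal} with $\Pi(\xi)$ the projection onto $H_W(\xi)$, with $\Lambda=\bigcup_p\Lambda_p$, with $\Phi$ obtained by stacking the $\Phi_p$, and with $\ve$ smaller than the constant in \eqref{stable}. The readings taken inside $Q$ determine every $f\in X$, and $\Phi_pf(x)\in W_p$ for such $f$. Hence
\[
\Big(\int\dim H_W(\xi)\,d\xi-\ve\Big)|Q|\le\sum_p\#(\Lambda_p\cap Q)\dim W_p
\]
for all large cubes $Q$. Both assertions follow.

(ii) Fix a small $\eta>0$.

\emph{Step 1: reduction to finitely many $W$.} The tuples $W$ form a compact metric space, a finite disjoint union of products of Grassmannians. For each $\xi$, the function $W\mapsto\dim H_W(\xi)$ is upper semicontinuous. For a closed ball $\mathcal N$ around $W$ in its component, put
\[
g(\xi)=\max_{W'\in\mathcal N}\dim H_{W'}(\xi).
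\]
This function is measurable, because on each of the finitely many sets where $H(\xi)$ is constant it is an upper semicontinuous function of the matrices $\Phi_p(\xi)$. It is bounded, has bounded support, and decreases pointwise to $\dim H_W(\xi)$ as $\mathcal N$ shrinks. So for small $\mathcal N$ we have $\int g\le\sum_pD_p\dim W_p+\eta$. By compactness, there are finitely many such functions $g_1,\dots,g_I$ with the following property: for every $W$ there is $i$ such that
\begin{equation}\label{cover}
\dim H_W\le g_i\ \text{ everywhere},\qquad\int g_i\le\sum_pD_p\dim W_p+\eta .
\end{equation}

\emph{Step 2: most fibers satisfy \eqref{finiteregion}.} For a positive integer $N$ let $F_N=[0,1/N)^d$. For $g\in L^1(\R^d)$,
\[
N^d\int_{F_N}\Big|N^{-d}\sum_{j\in\Z^d}g(\xi+j/N)-\int g\Big|\,d\xi\to0\quad\text{as }N\to\infty .
\]
Indeed, this is clear for continuous $g$ with compact support, and the left side is at most $2\|g\|_1$. Thus, for large $N$, there is a set $F'\subset F_N$ with $|F_N\setminus F'|\le\eta|F_N|$ on which
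\begin{equation}\label{riemann}
N^{-d}\sum_jg_i(\xi+j/N)\le\int g_i+\eta,\quad i=1,\dots,I.
\end{equation}
After removing a null set from $F'$, we may also assume that the inequality in \eqref{inj} holds at all points of $F'+\Z^d/N$.

To $\xi\in F_N$ we attach the data $H_j=H(\xi+j/N)$ and $\Phi_{p,j}=\Phi_p(\xi+j/N)|_{H_j}$. For $\xi\in F'$, these data satisfy \eqref{finiteregion} with
\[
k_p=\lceil(D_p+2\eta)N^d\rceil .
\]
If some $W_p$ is nonzero, this follows from \eqref{cover} and \eqref{riemann}. If all are zero, it follows from \eqref{inj}.

\emph{Step 3: a periodic family.} Let $l_p=k_p+M$. Let $\sigma(\xi,\yy)$ be the largest $\sigma\le1$ such that $\sum_{p,i}|\RR_p(y_{p,i})v|^2\ge\sigma|v|^2$ on the fiber over $\xi$. This function is measurable. By Lemma \ref{lemgeneric} and Fubini's theorem, we can choose $\yy$, with positions distinct modulo $N\Z^d$, such that $\sigma(\xi,\yy)>0$ for almost every $\xi\in F'$. Let $\Lambda^0_p$ be the sets in \eqref{periodic}, and let $q_0(f)$ be the left side of \eqref{stable} for them. By \eqref{fiber},
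\begin{equation}\label{q0}
q_0(f)\ge N^{-d}\int_{F_N}\sigma(\xi,\yy)\sum_j|\hat f(\xi+j/N)|^2d\xi .
\end{equation}
Choose $\sigma_0>0$ so that $F''=\{\xi\in F_N:\sigma(\xi,\yy)<\sigma_0\}$ has measure at most $2\eta|F_N|$. Let $Q_0$ be a cube with integer vertices that contains all $\Omega_r$, and put $E=(F''+\Z^d/N)\cap Q_0$. Then
\[
|E|\le2\eta|Q_0|,\qquad q_0(f)\ge N^{-d}\sigma_0\|f-f_E\|^2,\quad f\in\HH.
\]

\emph{Step 4: the remaining frequencies.} Let $\Lambda^1$ be given by Lemma \ref{lemsparse} for $E$ and $\delta=2\eta|Q_0|$. Put $q_1(f)=\sum_p\sum_{x\in\Lambda^1}|\Phi_pf(x)|^2$. Applying the lemma to each component of $\Phi_pf_E$ and using \eqref{inj}, we get $q_1(f_E)\ge C_d^{-1}\delta c'\|f_E\|^2$. The form $q_1$ is bounded by \eqref{PP}. So \eqref{glue} shows that the family $\Lambda_p=\Lambda_p^0\cup\Lambda^1$ is stable. Also,
\[
D^+(\Lambda_p)\le D_p+2\eta+(M+1)N^{-d}+2C_d|Q_0|\eta<D_p+\ve
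\]
if $\eta$ is small and $N$ is large. Finally, tile $\R^d$ by congruent large cubes $Q$ for which $(D_p+\ve)|Q|$ is an integer, and add points to $\Lambda_p$ until every tile contains exactly that many. This preserves stability and gives uniform density $D_p+\ve$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmsnap}}]
Apply Theorem \ref{thmregion} with $n=P=1$ and $\Phi=(a^{t_1},\dots,a^{t_m})^\top$. Condition \eqref{inj} holds, and \eqref{region} says that $D_1\ge D_T$. It remains to compute $D_T$. The choice $W=\CC^m$ gives the quotient $|\Omega|/m$.

(i) Let $\mu=\sup_z|\{a=z\}|$. The line spanned by the value of $\Phi$ on $\{a=z\}$ gives a quotient of at least $|\{a=z\}|$, so $D_T\ge\mu$. The values of $\Phi$ at any $m$ or fewer distinct values of $a$ are linearly independent. In the first case this follows from the Vandermonde determinant. In the second it holds because a nontrivial real sum of $m$ exponentials has at most $m-1$ real zeros. So if $\dim W<m$, the set $\{\Phi\in W\}$ is covered by $\dim W$ level sets of $a$, and the quotient is at most $\mu$.

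(ii) If $W\ne\CC^m$, then on $\{\Phi\in W\}$ the value $b(\xi)$ is a zero of a fixed nontrivial entire function $\sum_jc_je^{t_jz}$. There are countably many such zeros, so $\{\Phi\in W\}$ is null.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmperiodic}}]
We use the notation of the proof of Theorem \ref{thmregion}(ii), with $\eta=\ve/3$. Now $\dim H_W(\xi)$ is upper semicontinuous in $(\xi,W)$ jointly, so each $g_i$ is upper semicontinuous. It has a continuous compactly supported majorant with integral at most $\int g_i+\eta/2$. Hence, for large $N$, \eqref{riemann} holds for every $\xi$, and every fiber satisfies \eqref{finiteregion}. Let $\gamma$ be a H\"older exponent of the $\Phi_p$ and fix an integer $s>d/\gamma$. For large $N$ we have $l_p\ge k_p+M+s$. By Lemma \ref{lemgeneric}, on each fiber almost every configuration has trivial kernel, even after any $s$ sensors are deleted.

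We claim that almost every $\yy$ has trivial kernel on all the fibers over $\overline{F_N}$ simultaneously. The matrix of the readings over $\xi$ has columns indexed by $\mathcal I(\xi)=\{(j,r):\xi+j/N\in\Omega_r\}$. Its entries are real analytic functions of $(u,\yy)$, evaluated at the finite list $u=u(\xi)=(\Phi_p(\xi+j/N))_{p,j}$.

Suppose that this matrix is not injective at $(\xi,\yy)$. We select $s$ sensors inductively. When $i-1$ have been selected, there is a maximal minor that does not involve them and, at $u=u(\xi)$, is not identically zero in the positions. It vanishes at our point, to a finite order. So one of its partial derivatives $\psi_i$ in the positions, possibly of order zero, satisfies
\[
\psi_i(u(\xi),\yy)=0,\qquad\frac{\partial\psi_i}{\partial\vartheta_i}(u(\xi),\yy)\ne0
\]
for a coordinate $\vartheta_i$ of a new sensor, which we select. Replacing $\psi_i$ by its real or imaginary part, we may assume that it is real. The Jacobian of $(\psi_1,\dots,\psi_s)$ with respect to $\vartheta=(\vartheta_1,\dots,\vartheta_s)$ is triangular and invertible.

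There are only countably many choices of index sets, functions $\psi_i$ and coordinates $\vartheta_i$. By the implicit function theorem, all such points $(u(\xi),\yy)$ lie on countably many graphs $\vartheta=\Theta(u,\yy')$. Here $\yy'$ denotes the remaining coordinates and $\Theta$ is Lipschitz on a compact box. For fixed $\yy'$, the values $\Theta(u(\xi),\yy')$ form a set of Hausdorff dimension at most $d/\gamma<s$, which is null in $\R^s$. Fubini's theorem proves the claim.

Fix $\yy$ as in the claim, with positions distinct modulo $N\Z^d$. For each of the finitely many index sets $\mathcal I$, the set $\{\xi\in\overline{F_N}:\mathcal I\subset\mathcal I(\xi)\}$ is compact. On it, the columns indexed by $\mathcal I$ are continuous and linearly independent. Hence $\inf_\xi\sigma(\xi,\yy)>0$, and \eqref{q0} gives stability.
\end{proof}

\section{Optimal condition numbers}\label{seccond}

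Theorem \ref{thmsnap} gives no frame bounds. In this section we find the best possible ones as the density tends to zero. Fix $L>0$ and let $a=e^b$. A choice of times is described by a Borel probability measure $\tau$ on $[0,L]$. For a sensor set $\Lambda$, let $\alpha$ and $\beta$ be the best constants in
\[
\alpha\|f\|^2\le\int\sum_{x\in\Lambda}|A^tf(x)|^2d\tau(t)\le\beta\|f\|^2,\quad f\in PW_\Omega .
\]
The \emph{condition number} is $\kappa(\Lambda,\tau)=\beta/\alpha$, with the value $\infty$ if $\alpha=0$. Normalized Lebesgue measure gives semi-continuous frames, and the uniform measure on a finite set $T$ gives the system \eqref{system}.

\begin{definition}
The pair $(\Omega,b)$ is \emph{regular} if $\Omega$ is compact and there are $C>0$ and $0<\gamma\le1$ such that, for all $0<r\le1$, $z\in\CC$ and $\xi,\xi'\in\Omega$:
\begin{enumerate}[label=(R\arabic*)]
\item $|\{\omega\in\R^d:\dist(\omega,\partial\Omega)\le r\}|\le Cr^\gamma$;
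\item $|b(\xi)-b(\xi')|\le C|\xi-\xi'|^\gamma$;
\item $|\{\omega\in\Omega:|b(\omega)-z|\le r\}|\le Cr^\gamma$.
\end{enumerate}
\end{definition}

These conditions hold, for instance, if $\Omega$ is a convex body and $b$ is a nonconstant polynomial or $b(\xi)=-|\xi|^s$ with $s>0$. By (R3), the logarithmic potential
\[
U(z)=\frac1{|\Omega|}\int_\Omega\log\frac1{|b(\xi)-z|}\,d\xi
\]
is the locally uniform limit of its truncations, so it is continuous. It tends to $-\infty$ at infinity. Put
\[
\Gamma=\max_{z\in\CC}U(z),\qquad\EE(m)=2m\Big(\log\frac{4m}{eL}+\Gamma\Big).
\]

\begin{theorem}[The price of the trade-off]\label{thmcond}
Let $(\Omega,b)$ be regular. There are $C,\theta>0$ such that the following hold for all sufficiently large real $m$.
\begin{enumerate}[label=(\roman*)]
\item For every sensor set with $D^-(\Lambda)\le|\Omega|/m$ and every $\tau$,
\[
\log\kappa(\Lambda,\tau)\ge\EE(m)-C\log m .
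\]
\item There is a sensor set with $D^+(\Lambda)\le|\Omega|/m$ such that
\[
\log\kappa(\Lambda,\tau)\le\EE(m)+Cm^{1-\theta}.
\]
This holds when $\tau$ is normalized Lebesgue measure on $[0,L]$, and also when $\tau$ is the uniform measure on a suitable set of at most $m+Cm/\log m$ times.
\end{enumerate}
\end{theorem}

\begin{example}[The heat flow]
Let $b(\xi)=-4\pi^2|\xi|^2$, let $\Omega$ be the ball of radius $\varrho$ about the origin, and put $\lambda_0=4\pi^2\varrho^2$. The maximum of $U$ is attained on $[-\lambda_0,0]$. For $d=1$ we have
\[
U(-\lambda_0x^2)=-\log\lambda_0-\int_{-1}^1\log|x-s|\,ds,
\]
so $\Gamma=2-\log\lambda_0$. For $d=2$ the values of $b$ are uniformly distributed on $[-\lambda_0,0]$, so $\Gamma=1+\log2-\log\lambda_0$. The best condition number at density $|\Omega|/m$ is therefore
\[
\Big(\frac{(4e+o(1))\,m}{\lambda_0L}\Big)^{2m}\quad(d=1),\qquad\Big(\frac{(8+o(1))\,m}{\lambda_0L}\Big)^{2m}\quad(d=2).
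\]
\end{example}

\subsection{Proofs for Section \ref{seccond}}
Below, $K$ and the constants implied by $O(\cdot)$ depend only on $\Omega$, $b$ and $L$, and may change from line to line.

The lower bound rests on a quantitative form of Landau's theorem. Its proof uses the fact that the frame operator solves a Stein equation with a right side of low rank. This mechanism is familiar for matrices with displacement structure \cite{BT17}, and it was applied to lattices in \cite{AGHJKR21}.

\begin{lemma}\label{lemjensen}
Let $\Omega'$ be bounded and measurable, and let $Z$ be the operator on $PW_{\Omega'}$ with a symbol $\zeta$ satisfying $0<\delta\le|\zeta|\le1/2$. Suppose that $\Lambda$ is a sensor set and that
\[
c_1\|f\|^2\le\sum_{l\ge0}\sum_{x\in\Lambda}|Z^lf(x)|^2\le C_1\|f\|^2,\quad f\in PW_{\Omega'},
\]
with $0<c_1\le C_1$. Then
\[
\int_{\Omega'}\log\frac1{|\zeta(\xi)|}\,d\xi\le D^-(\Lambda)\log\Big(\frac1\delta\sqrt{\frac{C_1}{c_1}}\Big).
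\]
\end{lemma}

\begin{proof}
Two symbols bounded by $1/2$ satisfy $\|\zeta^l-\tilde\zeta^l\|_\infty\le l2^{1-l}\|\zeta-\tilde\zeta\|_\infty$. By \eqref{PP}, the frame bounds depend continuously on $\zeta$ in the supremum norm. So we may assume that $\zeta$ takes finitely many values $\zeta_1,\dots,\zeta_I$, on sets $\Omega_1',\dots,\Omega_I'$.

Let $\ve>0$ be small, and take a large cube $Q$ with $k=\#(\Lambda\cap Q)\le(D^-(\Lambda)+\ve)|Q|$. Lemma \ref{lemlocal} with $\Phi=1$ gives subspaces $X_i\subset PW_{\Omega_i'}$ with $\dim X_i\ge(|\Omega'_i|-\ve)|Q|$. Their orthogonal sum $X$ is invariant under $Z$, and $\sum_{x\in\Lambda\setminus Q}|f(x)|^2\le I\ve\|f\|^2$ on $X$. Hence the form
\[
\|f\|_*^2=\sum_{l\ge0}\sum_{x\in\Lambda\cap Q}|Z^lf(x)|^2
\]
lies between $(c_1-2I\ve)\|f\|^2$ and $C_1\|f\|^2$ on $X$. Moreover,
\[
\|f\|_*^2-\|Zf\|_*^2=\sum_{x\in\Lambda\cap Q}|f(x)|^2
\]
is a form of rank at most $k$. So all but at most $k$ singular values of $Z$ on $(X,\|\cdot\|_*)$ equal $1$. Every singular value is at least $s=\delta\sqrt{(c_1-2I\ve)/C_1}$, and $s<1$. Therefore
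\[
\prod_i|\zeta_i|^{\dim X_i}=|\det(Z|_X)|\ge s^k .
\]
Take logarithms, divide by $|Q|$, and let $\ve\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmcond}(i)}]
We may assume that $\alpha>0$. Subtracting a constant $z_0$ from $b$ multiplies $A^t$ by $e^{-tz_0}$ and changes $\kappa$ by a bounded factor. So we may also assume that $U(0)=\Gamma$.

\emph{Step 1: a Bessel bound for the sensors.} Choose $\ell,r>0$ with $\ell\|b\|_\infty\le1/4$ and $2\pi r\sup_\Omega|\xi|\le1/4$. Some interval $[t_0,t_0+\ell]$ with $t_0\in[0,L]$ has $\tau$-measure at least $\ell/(L+\ell)$. For $y\in\R^d$, let $\hat f(\xi)=e^{-t_0b(\xi)-2\pi iy\cdot\xi}\one_\Omega(\xi)$. Since $\operatorname{Re}e^z\ge1/2$ for $|z|\le1/2$, we have $|A^tf(x)|\ge|\Omega|/2$ when $t$ lies in this interval and $|x-y|\le r$. As $\|f\|\le K$, it follows that $\rel(\Lambda)\le K\beta$. By \eqref{PP},
\begin{equation}\label{bessel}
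\sum_{x\in\Lambda}|g(x)|^2\le K\beta\|g\|^2,\quad g\in PW_\Omega .
\end{equation}

\emph{Step 2: passage to the powers of another operator.} Put $R=2m/L$, and for $|w|<1$ define
\[
z(w)=\frac{2Rw}{1-w^2},\qquad s(w)=\frac{1+w^2}{1-w^2}.
\]
The two functions $s\pm z/R=(1\pm w)/(1\mp w)$ have positive real part. For $|u|\le L/2=m/R$, the function $ms-uz$ is a convex combination of $m(s+z/R)$ and $m(s-z/R)$. Hence
\[
h_u(w)=\exp\big(uz(w)-ms(w)\big)
\]
is bounded by $1$ in the unit disc, and its Taylor coefficients have $\ell^2$ norm at most $1$.

For large $m$, the function
\[
\zeta=\frac{b/R}{1+\sqrt{1+b^2/R^2}}=\frac b{2R}\big(1+O(m^{-2})\big)
\]
satisfies $|\zeta|\le1/2$, $z(\zeta)=b$ and $s(\zeta)=1+O(m^{-2})$. Let $Z$ be the operator with symbol $\zeta$. Given $g\in PW_\Omega$, define $f$ by $\hat f=\exp(-Lb/2-ms(\zeta))\hat g$. Then $\|f\|^2\ge K^{-1}e^{-2m}\|g\|^2$ and $A^tf=h_{t-L/2}(Z)g$. By the Cauchy--Schwarz inequality,
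\[
|A^tf(x)|^2\le\sum_{l\ge0}|Z^lg(x)|^2,\quad0\le t\le L.
\]
Summing over $x$, integrating against $\tau$, and using \eqref{bessel} for the upper bound, we obtain
\begin{equation}\label{discreteframe}
K^{-1}e^{-2m}\alpha\|g\|^2\le\sum_{l\ge0}\sum_{x\in\Lambda}|Z^lg(x)|^2\le K\beta\|g\|^2 .
\end{equation}

\emph{Step 3: conclusion.} Let $\Omega'=\{\xi\in\Omega:|b(\xi)|\ge m^{-2/\gamma}\}$. On $\Omega'$ we have $|\zeta|\ge\delta=m^{-2/\gamma}/(4R)$. By (R3), the integral of $\log(2R/|b|)$ over $\Omega\setminus\Omega'$ is $O(m^{-2}\log m)$. Thus
\[
\int_{\Omega'}\log\frac1{|\zeta|}=|\Omega|(\log2R+\Gamma)+O(1/m).
\]
The inequalities \eqref{discreteframe} hold in particular on $PW_{\Omega'}$. Lemma \ref{lemjensen} and $D^-(\Lambda)\le|\Omega|/m$ now give
\[
m(\log2R+\Gamma)\le\tfrac12\log\kappa(\Lambda,\tau)+m+O(\log m).
\]
Since $2R=4m/L$, this is the assertion.
\end{proof}

For the upper bound we estimate exponential sums by the classical method of biorthogonal functions.

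\begin{lemma}\label{lemexp}
Let $b_1,\dots,b_n$ be complex numbers of modulus at most $B=\|b\|_\infty$, and let $y(t)=\sum_iv_ie^{tb_i}$. If $n$ is sufficiently large, depending only on $B$ and $L$, then for each $j$,
\[
|v_j|\prod_{i\ne j}|b_j-b_i|\le e^{K\sqrt n}\Big(\frac4L\Big)^nn!\,\|y\|_{L^2(0,L)} .
\]
\end{lemma}

\begin{proof}
Let $\varphi(t)=(4t(L-t)/L^2)^{n-1}$ and $\psi=\prod_{i\ne j}(-\frac d{dt}-b_i)\varphi$. Since $\varphi$ vanishes to order $n-1$ at $0$ and $L$, integration by parts gives
\[
\int_0^L\psi y\,dt=v_j\prod_{i\ne j}(b_j-b_i)\int_0^L\varphi(t)e^{tb_j}dt .
\]
The probability measures proportional to $\varphi\,dt$ concentrate at $L/2$ as $n\to\infty$. So for large $n$, uniformly in $|b_j|\le B$, the last integral has modulus at least $K^{-1}\int_0^L\varphi\ge K^{-1}/n$.

By Rodrigues' formula and the bound $1$ for the Legendre polynomials on $[-1,1]$, we have $|\varphi^{(n-1)}|\le(4/L)^{n-1}(n-1)!$ on $[0,L]$. Integrating $s$ times from $0$ bounds $|\varphi^{(n-1-s)}|$ by $L^s/s!$ times the same quantity. Therefore
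\[
|\psi|\le\Big(\frac4L\Big)^{n-1}(n-1)!\sum_{s=0}^{n-1}\binom{n-1}s\frac{(BL)^s}{s!}.
\]
The sum is at most $\sum_s(nBL)^s/(s!)^2\le e^{2\sqrt{nBL}}$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmcond}(ii)}]
Put $\theta=\gamma^2/(3d)$. The sensor set will be a slightly deformed lattice together with a very sparse set.

\emph{Step 1: choice of the lattice.} Define $h>0$ by $h^d=(1-m^{-1/2})|\Omega|/m$. Let $G=h(I+X/m)$, where the entries of the $d\times d$ matrix $X$ are independent and uniform on $[-1,1]$. For large $m$ and every $X$,
\begin{equation}\label{det}
\det G\le\frac{|\Omega|}m\Big(1-\frac1{2\sqrt m}\Big),\qquad\frac{|\Omega|}{\det G}=m+O(\sqrt m).
\end{equation}
Let $r=m^{-(d+6)/\gamma}$. Let $E_0$ be the set of $\xi\in\Omega$ for which some $j\in\Z^d\setminus\{0\}$ satisfies
\[
\xi+Gj\in\Omega,\qquad|b(\xi+Gj)-b(\xi)|\le r.
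\]
Only $j$ in a fixed set of $O(m)$ elements can occur. For $j\ne0$, the random vector $Gj$ has a density bounded by $(m/h)^d=O(m^{d+1})$. By (R3), the expected measure of $E_0$ is $O(m^{d+2}r^\gamma)=O(m^{-4})$. Fix $G$ for which $|E_0|=O(m^{-4})$. The set $E=(E_0+G\Z^d)\cap\Omega$ is covered by $O(m)$ translates of $E_0$, so $|E|\le m^{-2}$ for large $m$.

Let $\Lambda^0=G^{-\top}\Z^d$, and let $\Lambda^1$ be given by Lemma \ref{lemsparse} for $E$ and $\delta=m^{-2}$. Put $\Lambda=\Lambda^0\cup\Lambda^1$. By \eqref{det}, for large $m$,
\[
D^+(\Lambda)\le\det G+C_dm^{-2}\le|\Omega|/m .
\]
Also $\rel(\Lambda)=O(1)$, so $\beta=O(1)$ for every $\tau$.

\emph{Step 2: distribution of the exponents on a fiber.} Consider a coset of $G\Z^d$ that misses $E$. Let $\xi_1,\dots,\xi_n$ be its points in $\Omega$, and put $b_i=b(\xi_i)$. Then $|b_i-b_j|>r$ for $i\ne j$. The cells $F_i=\xi_i+G[0,1)^d$ are part of a tiling of $\R^d$ by sets of volume $\det G$ and diameter $O(m^{-1/d})$. By (R1), the tiles that meet $\partial\Omega$ have total measure $O(m^{-\gamma/d})$, and there are $O(m^{1-\gamma/d})$ of them. Hence
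\begin{equation}\label{count}
n=m+O(m^{1/2}+m^{1-\gamma/d}).
\end{equation}

Fix $j$ and put $\rho=m^{-\gamma/(2d)}$. By (R2), $b$ oscillates by $O(\rho^2)$ on each cell contained in $\Omega$. Call $i$ \emph{ordinary} if $F_i\subset\Omega$ and $|b_i-b_j|\ge\rho$. Any other cell $F_i$ either meets $\partial\Omega$ or lies in $\{|b-b_j|\le2\rho\}$. By (R3), there are $O(m\rho^\gamma)$ indices that are not ordinary, and the ordinary cells cover all of $\Omega$ except a set of measure $O(\rho^\gamma)$. For ordinary $i$,
\[
\log|b_i-b_j|\ge\frac1{\det G}\int_{F_i}\log|b-b_j|-O(\rho).
\]
For the other $i\ne j$ we use $\log|b_i-b_j|\ge\log r$. Since $\log|b-b_j|$ is bounded above on $\Omega$, summation gives
\begin{equation}\label{product}
\sum_{i\ne j}\log|b_i-b_j|\ge-\frac{|\Omega|}{\det G}U(b_j)-O(m\rho^\gamma\log m)\ge-m\Gamma-O(m^{1-\theta}).
\end{equation}

Let $y(t)=\sum_iv_ie^{tb_i}$. Lemma \ref{lemexp}, together with \eqref{count}, \eqref{product} and Stirling's formula, yields
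\begin{equation}\label{fiberbound}
\frac1L\int_0^L|y(t)|^2dt\ge\lambda|v|^2,\qquad\lambda=\exp\big(-\EE(m)-Km^{1-\theta}\big).
\end{equation}

\emph{Step 3: finitely many times.} Let $n'=\lceil m+C'm/\log m\rceil$, with $C'$ to be chosen, and let $\tau'$ be the uniform measure on the $n'$ Chebyshev nodes of $[0,L]$. The Gauss--Chebyshev quadrature formula shows that every polynomial $p$ of degree less than $n'$ satisfies
\[
\int|p|^2d\tau'=\frac1\pi\int_0^L\frac{|p(t)|^2}{\sqrt{t(L-t)}}\,dt\ge\frac2\pi\cdot\frac1L\int_0^L|p|^2dt .
\]
Let $p$ be the Taylor polynomial of $y$ at $0$ of degree $n'-1$. For $m$ so large that $n'\le2m$, we have on $[0,L]$
\[
|y-p|\le\sqrt n\,|v|\,e^{BL}\frac{(BL)^{n'}}{n'!}\le|v|\exp(-m\log m-C'm+Km),
\]
where $K$ does not depend on $C'$. Since $\sqrt\lambda\ge\exp(-m\log m-Km)$, we can fix $C'$ so that $|y-p|\le\sqrt\lambda|v|/10$ for all large $m$. Then \eqref{fiberbound} gives
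\begin{equation}\label{fiberbound2}
\|y\|_{L^2(\tau')}\ge\Big(\frac9{10}\sqrt{\frac2\pi}-\frac1{10}\Big)\sqrt\lambda\,|v|\ge\frac12\sqrt\lambda\,|v| .
\end{equation}

\emph{Step 4: conclusion.} Let $\tau$ be normalized Lebesgue measure or $\tau'$, and put
\[
q_i(f)=\int\sum_{x\in\Lambda^i}|A^tf(x)|^2d\tau(t),\quad i=0,1.
\]
Every coset of $G\Z^d$ either misses $E$ or has all its points of $\Omega$ in $E$. Hence \eqref{fiber}, \eqref{fiberbound} and \eqref{fiberbound2} give
\[
q_0(f)\ge\tfrac14\lambda\det G\,\|f-f_E\|^2 .
\]
Lemma \ref{lemsparse}, applied to $A^tf_E$ for each $t$, gives $q_1(f_E)\ge K^{-1}m^{-2}\|f_E\|^2$. Also $q_1(f)\le K\|f\|^2$ by \eqref{PP}. It follows from \eqref{glue} that $\alpha\ge K^{-1}m^{-3}\lambda$. Since $\beta=O(1)$, we conclude that $\log\kappa(\Lambda,\tau)\le\EE(m)+O(m^{1-\theta})$.
\end{proof}

\end{document}
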